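\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\title{Paley's theorem and Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\Lambda=\{\lambda_n\}$ be an increasing sequence of positive integers. We prove that $\Lambda$ is a Sidon set if and only if every series $\sum a_nz^{\lambda_n}$ with $\sum|a_n|^2<\infty$ and $\sum|a_n|=\infty$ converges to each complex number at some point of the unit circle. Sidon sets are also characterized by the distribution of values in the disc. In contrast with the case of Hadamard gaps, it is not enough that $a_n$ tends to $0$: we construct a Sidon set carrying an everywhere divergent series with $a_n=O(1/\log n)$. The Zygmund sequences studied by Kahane and Erd\H{o}s turn out to be a proper subclass of the Sidon sets, and this subclass is not closed under unions.
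\end{abstract}

\section{Introduction}\label{sec1}

Given an infinite set $\Lambda=\{\lambda_1<\lambda_2<\dotsb\}$ of positive integers, consider the power series
\begin{equation}\label{series}
F(z)=\sum_{n=1}^\infty a_nz^{\lambda_n}
\end{equation}
and its partial sums $S_N(z)=\sum_{n\le N}a_nz^{\lambda_n}$. Suppose first that $\Lambda$ is a Hadamard sequence, that is, $\inf\lambda_{n+1}/\lambda_n>1$. By a theorem which goes back to Zygmund, if $a_n\to0$ then \eqref{series} converges somewhere on the unit circle $\partial\D$. Paley stated, and Weiss proved in \cite{W}, that if moreover $\sum|a_n|=\infty$, then every complex number is the sum of the series at some point of $\partial\D$. See also \cite{KWW}. Murai showed in \cite{Mu} that an analytic function in the disc $\D$ with Hadamard gaps and $\sum|a_n|=\infty$ takes every value infinitely often, as Paley had conjectured. More recently, Donaire and Nicolau proved Paley's theorem for series of iterates of a finite Blaschke product (\cite{DN}).

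The proofs in \cite{W} and \cite{DN} proceed scale by scale and rest on local forms of Sidon's inequality
\begin{equation}\label{sidon}
\sum|c_n|\le C_\Lambda\sup_{\xi\in\partial\D}\Bigl|\sum c_n\xi^{\lambda_n}\Bigr|.
\end{equation}
A set $\Lambda$ for which \eqref{sidon} holds for all finite sums is called a Sidon set. This is an arithmetic condition rather than a gap condition. A Sidon set may have arbitrarily many elements between $x$ and $2x$, and then its terms cannot be treated one scale at a time. The purpose of this paper is to decide whether \eqref{sidon} alone is responsible for the theorems of Zygmund and Paley. For square summable coefficients it is.

\begin{theorem}\label{main}
The following conditions on $\Lambda$ are equivalent.
\begin{enumerate}
\item[(a)] $\Lambda$ is a Sidon set.
\item[(b)] Whenever $\sum|a_n|^2<\infty$, $\sum|a_n|=\infty$ and $w\in\C$, the series $\sum a_n\xi^{\lambda_n}$ converges to $w$ at some point $\xi\in\partial\D$.
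\item[(c)] Whenever \eqref{series} is analytic in $\D$ and $\sum|a_n|=\infty$, every non-degenerate continuum in $\C$ contains a value which $F$ takes infinitely often in $\D$.
\end{enumerate}
\end{theorem}

Drury's solution of the Fatou--Zygmund problem (\cite{D2}) shows that a function as in (c) with Sidon spectrum cannot omit a half-plane. By Theorem~\ref{main} it cannot even omit an arc. We do not know whether it can omit a point.

Following \cite{E}, we call $\Lambda$ a \emph{Zygmund sequence} if every series \eqref{series} with $a_n\to0$ converges at some point of $\partial\D$. Kahane showed that a Zygmund sequence does not contain arbitrarily long arithmetic progressions (\cite{Ka1}). Erd\H{o}s proved that $\Lambda$ is not a Zygmund sequence if $(\lambda_l-\lambda_k)^{1/(l-k)}\to1$ along a sequence of pairs with $k\to\infty$ and $l-k\to\infty$ (\cite{E}). Sidon sets obey both restrictions, since they have $O(\log x)$ elements in any interval of length $x\ge2$. This suggests that the two classes might coincide, a question which, as far as we know, originates with Kahane. The next two results answer it. The first one is a short consequence of Pisier's entropy theorem, and it contains the results of Kahane and Erd\H{o}s.

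\begin{theorem}\label{necessary}
Every Zygmund sequence is a Sidon set. In fact, if $\Lambda$ is not a Sidon set, there are coefficients $a_n\to0$ such that $\sup_N|\re S_N(\xi)|=\infty$ for every $\xi\in\partial\D$.
\end{theorem}

\begin{theorem}\label{example}
There exist a Sidon set $\Lambda$ and coefficients $a_n=O(1/\log n)$ such that the series $\sum\re(a_n\xi^{\lambda_n})$ diverges at every $\xi\in\partial\D$. Moreover $\Lambda$ is the union of six Zygmund sequences.
\end{theorem}

So in Theorem~\ref{main}(b) one cannot assume only that $a_n\to0$. Adding the six sequences one at a time, we also see that the union of two Zygmund sequences need not be a Zygmund sequence.

Theorem~\ref{main} is deduced from the following result, which takes the place of the local inequality in \cite[Theorem~1.3]{DN}. It says that the sum can be pushed in any direction while all the partial sums move by a comparable amount.

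\begin{theorem}\label{push}
For every Sidon set $\Lambda$ there is a constant $0<c<1$ with the following property. If $\sum|a_n|^2<\infty$ and $\sum|a_n|=\infty$, then \eqref{series} converges on a set $E\subset\partial\D$ of full measure such that, given $\zeta\in E$, a neighbourhood $U$ of $\zeta$, $u\in\partial\D$ and $\tau>0$, there is $\xi\in E\cap U$ with
$$
\sup_N|S_N(\xi)-S_N(\zeta)|\le\tau\qquad\text{and}\qquad\re\bigl(\bar u\,(F(\xi)-F(\zeta))\bigr)\ge c\tau .
$$
\end{theorem}

D\'echamps-Gondim proved that \eqref{sidon} remains true when the supremum is taken over an arc, with a constant depending on the arc (\cite{DG}). For our iteration it is essential that $c$ does not depend on $U$, $\zeta$ or $\tau$.

Section~\ref{sec2} contains the facts on Sidon sets that we need and several lemmas. The four theorems are proved in Section~\ref{sec3}. In Section~\ref{sec4} we return to Hadamard gaps and list some questions which remain open.

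\section{Auxiliary results}\label{sec2}

We regard functions on $\partial\D$ as functions of $t\in(-\pi,\pi]$, and $\|\cdot\|_q$ is the norm in $L^q(m)$, where $m$ is normalized Lebesgue measure. A \emph{signed sum of length $\ell\ge1$} from a set of integers is a sum $\pm\nu_1\pm\dots\pm\nu_\ell$ of $\ell$ distinct elements. The set is \emph{quasi-independent} if no signed sum vanishes. We use four classical theorems, for which \cite{GH} is a general reference.

\begin{itemize}
\item (Rudin, \cite{Ru}.) If $\Lambda$ is a Sidon set, then $\|f\|_q\le C\sqrt q\,\|f\|_2$ for all $q\ge2$ and all $f$ with spectrum in $\Lambda$, where $C=C(\Lambda)$.
\item (Drury, \cite{D1}.) A finite union of Sidon sets is a Sidon set.
\item (Pisier, \cite{P}.) $\Lambda$ is a Sidon set if and only if there is $\varepsilon>0$ such that, for every finite $A\subset\Lambda$, there are at least $2^{\varepsilon|A|}$ points of $\partial\D$ at mutual distance at least $\varepsilon$ for $d_A(\xi,\zeta)=\max_{\lambda\in A}|\xi^\lambda-\zeta^\lambda|$.
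\item (Bourgain, \cite{B}; see also \cite{Ka2}.) If $\Lambda$ is a Sidon set, there is $0<\delta=\delta(\Lambda)\le1$ such that, for every finite $A\subset\Lambda$ and every positive measure $\beta$ on $A$, some quasi-independent set $Q\subset A$ has $\beta(Q)\ge\delta\beta(A)$.
\end{itemize}

We also need two inequalities. The first is Nazarov's form of Tur\'an's lemma (\cite{Na}). If a trigonometric polynomial $f$ has at most $s$ terms and $X$ is a subset of positive length of an interval $I$, then
\begin{equation}\label{turan}
\sup_I|f|\le(C|I|/|X|)^{s-1}\sup_X|f|.
\end{equation}
The second is a maximal inequality (\cite[Theorem~1]{Mo}). If random variables $X_1,\dots,X_r$ and numbers $u_n\ge0$ satisfy $\mathbb E|\sum_{n\in I}X_n|^4\le(\sum_{n\in I}u_n)^2$ for every interval of indices $I$, then
\begin{equation}\label{moricz}
\mathbb E\max_N\Bigl|\sum_{n\le N}X_n\Bigr|^4\le C\Bigl(\sum u_n\Bigr)^2.
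\end{equation}
Both constants are absolute.

If $\{\nu_j\}$ is finite and quasi-independent and $|\alpha_j|\le1$, the Riesz product $R=\prod(1+\re(\alpha_je^{i\nu_jt}))$ is non-negative and has integral $1$. Moreover
\begin{equation}\label{riesz}
\|R\|_2\le\exp\Bigl(\sum|\alpha_j|^2\Bigr).
\end{equation}
Indeed, for $0\le\rho\le1$ and $|x|\le1$ we have $(1+\rho x)^2\le e^{2\rho x}\le e^{2\rho^2}(1+x\tanh2\rho)$. So $R^2$ is at most $\exp(2\sum|\alpha_j|^2)$ times another Riesz product.

Our first lemma is well known.

\begin{lemma}\label{maximal}
Let $\Lambda$ be a Sidon set. There is $C=C(\Lambda)$ such that
$$
\Bigl\|\sup_N\Bigl|\sum_{n\le N}c_ne^{i\lambda_nt}\Bigr|\,\Bigr\|_q\le C\sqrt q\,\Bigl(\sum|c_n|^2\Bigr)^{1/2},\qquad q\ge2.
$$
In particular the series converges almost everywhere if $\sum|c_n|^2<\infty$.
\end{lemma}

\begin{proof}
We may assume that the sum is finite. For signs $\epsilon=\{\epsilon_n\}$, let $f_\epsilon^*$ be the maximal partial sum of $\sum\epsilon_nc_ne^{i\lambda_nt}$, and let $f^*$ be that of the original sum. By \eqref{sidon} and duality there is a measure $\sigma_\epsilon$ of norm at most $C_\Lambda$ with $\widehat{\sigma_\epsilon}(\lambda_n)=\epsilon_n$. Then $f^*\le f^*_\epsilon*|\sigma_\epsilon|$, so $\|f^*\|_q^q\le C_\Lambda^q\|f_\epsilon^*\|_q^q$. Now average over $\epsilon$ and apply the inequalities of L\'evy and Khintchine.
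\end{proof}

The next version allows variable coefficients and a change of measure.

\begin{lemma}\label{weighted}
Let $\Lambda$ be a Sidon set and let $p_n$ be trigonometric polynomials of degree at most $L$, where $L$ is a positive integer. Let $W\ge0$ have integral $1$ and let $q\ge\max\{2,\log3L,\log\|W\|_2\}$. Then
$$
\int\sup_N\Bigl|\sum_{n\le N}p_n(t)e^{i\lambda_nt}\Bigr|^2W(t)\,dm(t)\le Cq\sum\|p_n\|_\infty^2,
$$
where $C$ depends only on $\Lambda$.
\end{lemma}

\begin{proof}
Put $T(x,t)=\sup_N|\sum_{n\le N}p_n(x)e^{i\lambda_nt}|$ and $T_0(t)=T(t,t)$. The de la Vall\'ee Poussin kernel $V$ of order $L$ satisfies $p_n=p_n*V$, $\|V\|_1\le3$ and $\|V\|_\infty\le3L$. Hence $T_0(t)\le\int T(x,t)|V(t-x)|\,dm(x)$, and H\"older's inequality gives
$$
T_0(t)^{2q}\le3^{2q-1}\,3L\int T(x,t)^{2q}\,dm(x).
$$
We integrate in $t$ and use Lemma~\ref{maximal} for each $x$. Since $3L\le e^q$, we obtain $\|T_0\|_{2q}^2\le Cq\sum\|p_n\|_\infty^2$. Finally, if $q'$ is the conjugate exponent, $\int T_0^2W\,dm\le\|T_0\|^2_{2q}\|W\|_{q'}$, and $\|W\|_{q'}\le\|W\|_2^{2/q}\le e^2$.
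\end{proof}

Given $D>0$, cut $\Lambda$ at every place where $\lambda_{n+1}-\lambda_n>D$. The resulting pieces will be called \emph{$D$-clusters}. The following fact goes back to \cite{DG}.

\begin{lemma}\label{clusters}
Let $\Lambda$ be a Sidon set and let $s>C_\Lambda^2$ be an integer. For every $D$, all but finitely many elements of $\Lambda$ lie in $D$-clusters with at most $s$ elements.
\end{lemma}

\begin{proof}
Otherwise $\Lambda$ has infinitely many disjoint runs of $s$ consecutive elements with gaps at most $D$. Among them there are $s$ translates of one set, so $\Lambda$ contains $s^2$ distinct numbers $x_j+y_k$, $1\le j,k\le s$. The matrix $(e^{2\pi ijk/s})$ has norm $\sqrt s$, so $|\sum e^{2\pi ijk/s}\xi^{x_j+y_k}|\le s^{3/2}$ on $\partial\D$. Then \eqref{sidon} gives $s\le C_\Lambda^2$.
\end{proof}

For positive integers $s$ and $G$, define
\begin{equation}\label{kernel}
K(t)=\Bigl|\frac1G\sum_{j=0}^{G-1}e^{ijt}\Bigr|^{2s},\qquad\varphi=\frac K{\int K\,dm}.
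\end{equation}
Then $0\le K\le1$ and $K$ has degree less than $sG$. With constants depending only on $s$, we have $K(t)\le C(1+G|t|)^{-2s}$ for $|t|\le\pi$ and $K(t)\ge1/C$ for $|t|\le1/G$, so $\varphi$ is comparable to $GK$. It follows that
\begin{equation}\label{tails}
\int_{\{K\le\kappa\}}\varphi\,dm\le C\sqrt\kappa,\qquad\kappa>0,
\end{equation}
and that $\int_Z\varphi\,dm\to0$ as $G\to\infty$ whenever the set $Z$ has density $0$ at $t=0$.

\begin{lemma}\label{coefficient}
There is $c_0=c_0(s)>0$ such that, if $f$ is a trigonometric polynomial with at most $s$ terms whose spectrum has diameter at most $4s^2G$, then $h=K\varphi f$ satisfies
$$
c_0\|Kf\|_\infty\le\max_\nu|\widehat h(\nu)|\le\|Kf\|_\infty.
$$
\end{lemma}

\begin{proof}
The upper bound holds because $\int\varphi\,dm=1$. Let $y^2$ be the mean of $|f|^2$ over $[-1/G,1/G]$. On at least half of this interval $|f|\le\sqrt2\,y$. By \eqref{turan}, $|f(t)|\le Cy(1+G|t|)^{s-1}$ for all $t$, and therefore $\|Kf\|_\infty\le Cy$. On the other hand $\|h\|_2^2\ge Gy^2/C$, and the spectrum of $h$ has at most $9s^2G$ points. Parseval's identity gives the lower bound.
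\end{proof}

The next lemma produces Riesz products which do not interact with a given set $P$ of frequencies. Its proof adapts the random selection and the maximal relation argument of \cite{B}. We write $rP$ for the sumset $P+\dots+P$ with $r$ summands.

\begin{lemma}\label{deletion}
Let $Q$ be a finite quasi-independent set, $\beta$ a positive measure on $Q$, and $P$ a finite set of integers containing $0$. There is $Q'\subset Q$ such that, for every $\ell\ge1$, no signed sum of length $\ell$ from $Q'$ belongs to $6\ell P$, and
$$
\beta(Q')\ge\tfrac18\beta(Q)-20|P|\max_{\lambda\in Q}\beta(\{\lambda\}).
$$
\end{lemma}

\begin{proof}
Call a signed sum of length $\ell$ a \emph{relation} if its value lies in $6\ell P$. The Fourier coefficients of $\prod_{\lambda\in Q}(1+\cos\lambda t)$ are at most $1$. Hence each integer is the value of at most $2^\ell$ signed sums of length $\ell$. If $p=|P|$ and $\ell\ge20p$, then
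$$
|6\ell P|\le\binom{6\ell+p}{p}\le\bigl(e(1+6\ell/p)\bigr)^p\le2^{\ell/2}.
$$
Keep each element of $Q$ independently with probability $1/4$. The probability that the resulting set $Q_0$ carries a relation of length at least $20p$ is at most $\sum_{\ell\ge20}4^{-\ell}2^\ell2^{\ell/2}<1/8$. Since $\beta(Q_0)$ has mean $\beta(Q)/4$ and never exceeds $\beta(Q)$, some $Q_0$ carries no such relation and has $\beta(Q_0)\ge\beta(Q)/8$.

Remove from $Q_0$ the elements of a longest relation, if there is any, and call $Q'$ what remains. Fewer than $20p$ elements have been removed. The sum of two relations with disjoint supports is again a relation, so $Q'$ carries none.
\end{proof}

The last lemma is the combinatorial part of Theorem~\ref{example}. It is modelled on the tree constructions which give lower bounds in discrepancy theory; compare \cite{NNN}. Let $\mathcal V_k$ be the set of words of length less than $k$, including the empty word, whose letters are the three cube roots of unity.

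\begin{lemma}\label{tree}
Let $k\ge1$ and $\ell=3^{k+1}-3$. There is a list $(v_1,\alpha_1),\dots,(v_\ell,\alpha_\ell)$ in $\mathcal V_k\times\partial\D$, in which each word occurs six times, such that for any choice of points $z_v\in\partial\D$, $v\in\mathcal V_k$,
$$
\max_{N\le\ell}\ \re\sum_{p\le N}\alpha_pz_{v_p}\ge k/2.
$$
\end{lemma}

\begin{proof}
If $v$ has length $k$, let $\mathcal L(v)$ be the empty list. If $v$ is shorter, let $\mathcal L(v)$ be the concatenation, over the three letters $\alpha$, of the lists
$$
(v,\alpha),\quad\mathcal L(v\alpha),\quad(v,-\alpha),
$$
where $v\alpha$ is the word $v$ followed by $\alpha$. By induction, the sum corresponding to each of these three lists vanishes. One of the letters satisfies $\re(\alpha z_v)\ge1/2$. We stop inside the list $\mathcal L(v\alpha)$ for this letter. Another induction shows that, if $v$ has length $j$, some initial segment of $\mathcal L(v)$ has a sum with real part at least $(k-j)/2$. The list of the empty word has $6|\mathcal V_k|=\ell$ entries and is as required.
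\end{proof}

\section{Proofs of the main results}\label{sec3}

We begin with Theorem~\ref{push}. After localizing near $\zeta$, we split the series into three parts: a fixed initial segment, finitely many large clusters, and the rest. A Riesz product gives the third part a positive mean. Its frequencies are chosen so that the first two parts remain under control.

\begin{proof}[Proof of Theorem~\ref{push}]
By Lemma~\ref{maximal} and Egorov's theorem, there are countably many closed sets on each of which the series converges uniformly, and whose union has full measure. Let $E$ consist of the density points of these sets. Then for $\zeta\in E$ and $\varepsilon>0$,
\begin{equation}\label{density}
\{\xi:\sup_N|S_N(\xi)-S_N(\zeta)|\ge\varepsilon\}\quad\text{has density $0$ at $\zeta$.}
\end{equation}
Replacing $a_n$ by $\bar ua_n\zeta^{\lambda_n}$, we may assume that $u=1$ and that $\zeta$ corresponds to $t=0$. Since $\tau$ is arbitrary, it suffices to obtain the first inequality of the theorem with $C(\Lambda)\tau$ in place of $\tau$.

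Let $s$ be as in Lemma~\ref{clusters} and $\delta$ as in Bourgain's theorem. A small number $\eta=\eta(\Lambda)>0$ will be fixed in the last of the four steps below. All the constants $c_i$ and $C_i$ depend only on $\Lambda$, and not on $\eta$.

\medskip
\noindent\emph{1.\ Localization.}
By \eqref{tails} there is $\kappa=\kappa(\eta,s)>0$ such that $\int_{\{K\le\kappa\}}\varphi\,dm\le\eta$ for every $G$. Fix $G$ so large that $\{K>\kappa\}\subset U$ and that the integral of $\varphi$ over the set in \eqref{density}, with $\varepsilon=\eta\tau$, is at most $\eta$. Put $L=4s^2G$. From now on, cluster means $4sG$-cluster.

Fix $N_0$ such that $\lambda_{N_0}\ge L$ is the last element of a cluster, every later cluster has at most $s$ elements, and
\begin{gather}
|S_N(0)-S_{N_0}(0)|\le\eta\tau,\qquad s|a_N|\le\eta\tau\qquad(N>N_0),\label{N0a}\\
\|\varphi\|_\infty\Bigl(\sum_{n>N_0}|a_n|^2\Bigr)^2\le\eta^5\tau^4.\label{N0b}
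\end{gather}
The closed set
$$
Z=\{K\le\kappa\}\cup\{t:\max_{N\le N_0}|S_N(t)-S_N(0)|\ge\eta\tau\}
$$
satisfies $\int_Z\varphi\,dm\le2\eta$. So there is a trigonometric polynomial $\psi\ge\mathbf 1_Z$ with $\int\psi\varphi\,dm\le3\eta$.

Consider the clusters beyond $\lambda_{N_0}$ which carry a non-zero coefficient. Let $f_j$ be the sum of the terms of the series in the $j$-th of them, $\mu_j$ the least element of that cluster, and $b_j=\|Kf_j\|_\infty$. The functions $e^{-i\mu_jt}f_j$ lie in a fixed finite dimensional space, on which $f\mapsto\|Kf\|_\infty$ is a norm. Therefore $\sum b_j^2<\infty$ and $\sum b_j=\infty$. We number these clusters so that
$$
b_1\ge b_2\ge\dotsb.
$$
Partial sums will still be taken in the order of increasing frequencies.

Let $h_j=K\varphi f_j$. Since $K\varphi$ has degree less than $2sG$, the spectra of the $h_j$ are pairwise disjoint. The spectrum of $h_j$ lies in $[\mu_j-L,\mu_j+L]$, so it consists of positive integers. By Lemma~\ref{coefficient}, $|\widehat{h_j}|\le b_j$, and we can choose $\nu_j$ with
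\begin{equation}\label{nu}
|\widehat{h_j}(\nu_j)|\ge c_0b_j,\qquad|\nu_j-\mu_j|\le L.
\end{equation}

\medskip
\noindent\emph{2.\ The choice of frequencies.}
Since $\sum b_j=\infty$, the sequence $j^2b_j$ is unbounded. Hence there are arbitrarily large $M$ with
\begin{equation}\label{record}
j^2b_j\le M^2b_M,\qquad j\le M.
\end{equation}
For such an $M$ put $k=\lfloor\gamma M\rfloor$, where $\gamma=10^{-5}\delta/s$. The sum $\sum_{j>k}\min\{b_j,\theta b_j^2\}$ is a continuous function of $\theta>0$ which increases from $0$ to $\infty$. So we can choose $\theta$ such that
\begin{equation}\label{theta}
\sum_{j>k}\beta_j=\tau,\qquad\text{where }\ \beta_j=\rho_jb_j,\quad\rho_j=\min\{1,\theta b_j\}.
\end{equation}
Since $\tau\le\theta\sum_{j>k}b_j^2$, we have $\theta\to\infty$ as $M\to\infty$.

Let $P$ consist of the integers of modulus at most $\max\{2L,\deg(\psi\varphi)\}$, the elements of the clusters numbered $1,\dots,k$, and the negatives of these elements. Fix $M$ satisfying \eqref{record} and so large that
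\begin{equation}\label{large}
|P|\le3s\gamma M,\qquad\theta\tau\ge\max\{1,\log3L,\log\|\varphi\|_\infty\}.
\end{equation}

The numbers $\beta_j$ do not increase, and \eqref{record} gives $\beta_j\le(M/j)^4\beta_M$ for $j\le M$. Thus $B=\sum_{j>M/2}\beta_j$ satisfies $B\ge M\beta_M/2$, and
$$
\max_{j>M/2}\beta_j\le\frac{32B}M,\qquad\tau\le B+\frac M2\gamma^{-4}\beta_M\le2\gamma^{-4}B.
$$
Give the point $\mu_j\in\Lambda$ the mass $\beta_j$. Take a finite subset of $\{\mu_j:j>M/2\}$ of mass at least $B/2$, and apply Bourgain's theorem and then Lemma~\ref{deletion}. We obtain a finite set $J$ of indices $j>k$ such that no signed sum of length $\ell$ from $\{\mu_j:j\in J\}$ lies in $6\ell P$, and
\begin{equation}\label{mass}
\sum_{j\in J}\beta_j\ge\frac{\delta B}{16}-20\cdot3s\gamma M\cdot\frac{32B}M\ge\frac{\delta B}{32}\ge c_1\tau.
\end{equation}
The set $P$ is symmetric and contains each $\nu_j-\mu_j$, and $(5+\ell)P\subset6\ell P$. Hence no signed sum from $\{\nu_j:j\in J\}$ lies in $5P$. In particular this set is quasi-independent, and every Riesz product $R$ on it satisfies
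\begin{equation}\label{blind}
\int pR\,dm=\int p\,dm\qquad\text{if the spectrum of $p$ lies in $5P$.}
\end{equation}

\medskip
\noindent\emph{3.\ The Riesz product.}
Let $0<\varepsilon\le1$ and $\omega_j=\widehat{h_j}(\nu_j)/|\widehat{h_j}(\nu_j)|$. Define
$$
R=\prod_{j\in J}\bigl(1+\varepsilon\rho_j\re(\omega_je^{i\nu_jt})\bigr),\qquad R^+=\prod_{j\in J}(1+\rho_j\cos\nu_jt).
$$
Let $\Phi$ be the Fej\'er kernel with $\widehat\Phi(d)=\max\{0,1-|d|/2L\}$. By \eqref{blind}, both $\varphi R$ and $\Phi R^+$ have integral $1$. Since $\sum_{j>k}\rho_j^2\le\theta\tau$, the estimates \eqref{riesz} and \eqref{large} show that both have $L^2$ norm at most $e^{2\theta\tau}$.

Put $g=\sum_{j>k}Kf_j$, and let $g^*$ be the supremum of the moduli of its partial sums, taken in the order of increasing $\mu_j$. By \eqref{theta},
$$
\sum_{j>k,\ \theta b_j\ge1}b_j\le\tau,\qquad\sum_{j>k,\ \theta b_j<1}b_j^2\le\frac\tau\theta.
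$$
We estimate the first group of terms by the triangle inequality, and the second by Lemma~\ref{weighted} with $q=2\theta\tau$. Doing the same for the series $\sum_{j>k}b_je^{i\mu_jt}$, we get
\begin{equation}\label{upper}
\int(g^*)^2\varphi R\,dm\le C_1\tau^2,\qquad\int\Bigl|\sum_{j>k}b_je^{i\mu_jt}\Bigr|\,\Phi R^+\,dm\le C_1\tau.
\end{equation}

Next we estimate $\int g\varphi R\,dm=\sum_{j>k}\int h_jR\,dm$. Write $R=1+R_1+R_2$, where $R_1$ is the part of the expansion which is linear in $\varepsilon$. The spectra of the $h_j$ are disjoint and positive, so \eqref{nu} and \eqref{mass} give
$$
\sum_{j>k}\int h_j(1+R_1)\,dm=\frac\varepsilon2\sum_{j\in J}\rho_j|\widehat{h_j}(\nu_j)|\ge\frac{\varepsilon c_0c_1}2\,\tau.
$$
For the remaining part we use $|\widehat{R_2}|\le\varepsilon^2\widehat{R^+}$ and $|\widehat{h_j}(\mu_j+d)|\le2b_j\widehat\Phi(d)$. Together with \eqref{upper}, these give
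\begin{align*}
\Bigl|\sum_{j>k}\int h_jR_2\,dm\Bigr|&\le2\varepsilon^2\sum_{j>k}b_j\sum_d\widehat\Phi(d)\,\widehat{R^+}(-\mu_j-d)\\
&=2\varepsilon^2\int\Bigl(\sum_{j>k}b_je^{i\mu_jt}\Bigr)\Phi R^+\,dm\le2\varepsilon^2C_1\tau.
\end{align*}
With $\varepsilon=\min\{1,c_0c_1/(8C_1)\}$ we conclude that
\begin{equation}\label{drift}
\re\int g\varphi R\,dm\ge c_2\tau.
\end{equation}

\medskip
\noindent\emph{4.\ The choice of the point.}
Consider the probability measure $d\sigma=\varphi R\,dm$. Put $C_2=4C_1/c_2$ and
$$
\Omega=\{\re g\ge c_2\tau/2,\ g^*\le C_2\tau\}.
$$
By \eqref{upper}, the set $\{g^*>C_2\tau\}$ contributes at most $c_2\tau/4$ to \eqref{drift}. The rest of the complement of $\Omega$ contributes at most $c_2\tau/2$. Hence $\sigma(\Omega)\ge c_3$, where $c_3=c_2/(4C_2)$.

By \eqref{blind}, $\sigma(Z)\le\int\psi\varphi R\,dm=\int\psi\varphi\,dm\le3\eta$. Let $H^*$ be the maximal partial sum, term by term, of $f_1+\dots+f_k$. If $H$ is the sum of any set of these terms, then $|H|^4\varphi$ has spectrum in $5P$. So \eqref{blind} and Rudin's inequality give
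$$
\int|H|^4\,d\sigma=\int|H|^4\varphi\,dm\le C(\Lambda)\|\varphi\|_\infty\|H\|_2^4.
$$
By \eqref{moricz} and \eqref{N0b}, $\int(H^*)^4\,d\sigma\le C_3\eta^5\tau^4$. Thus $\sigma\{H^*>\eta\tau\}\le C_3\eta$.

We now fix $\eta$ such that $(3+C_3)\eta<c_3$ and $3\eta\le c_2/4$. Since $\sigma$ is absolutely continuous, there is a point $t\in(E\cap\Omega)\setminus Z$ with $H^*(t)\le\eta\tau$. At this point $\kappa<K(t)\le1$, so $t\in U$.

For $N\le N_0$ we have $|S_N(t)-S_N(0)|<\eta\tau$. For $N>N_0$, the difference $S_N(t)-S_N(0)$ is the sum of a partial sum of $g(t)/K(t)$ and four terms of modulus at most $\eta\tau$. These are $S_{N_0}(t)-S_{N_0}(0)$, $S_{N_0}(0)-S_N(0)$, a partial sum of $f_1+\dots+f_k$, and the contribution of at most one incomplete cluster; see \eqref{N0a}. The last of them tends to $0$ as $N\to\infty$. Therefore
$$
\sup_N|S_N(t)-S_N(0)|\le\Bigl(\frac{C_2}\kappa+4\eta\Bigr)\tau,\qquad\re\lim_{N\to\infty}\bigl(S_N(t)-S_N(0)\bigr)\ge\frac{c_2}2\tau-3\eta\tau\ge\frac{c_2}4\tau.
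$$
Since $\eta$ and $\kappa$ depend only on $\Lambda$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\Lambda$ is not a Sidon set, the closed graph theorem gives a function \eqref{series} which is continuous on $\overline\D$ and has $\sum|a_n|=\infty$. Its coefficients are square summable. Its values in $\D$ are bounded, and by Abel's theorem so are its sums on $\partial\D$. Thus (b) and (c) fail. Assume from now on that $\Lambda$ is a Sidon set.

\medskip
\noindent\emph{Proof of (b).}
Let $c$ and $E$ be as in Theorem~\ref{push} and take any $\xi_0\in E$. Given $\xi_j\in E$, put $d_j=|w-F(\xi_j)|$. If $d_j=0$ we are done. Otherwise apply Theorem~\ref{push} at $\xi_j$, with $u=(w-F(\xi_j))/d_j$ and $\tau=cd_j$, to obtain $\xi_{j+1}\in E$ with $|\xi_{j+1}-\xi_j|\le2^{-j}$. Then
$$
d_{j+1}^2\le d_j^2-2d_jc\tau+\tau^2=(1-c^2)d_j^2.
$$
So $d_j\to0$ and
\begin{equation}\label{total}
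\sum_j\sup_N|S_N(\xi_{j+1})-S_N(\xi_j)|\le c\sum_jd_j\le\frac{2d_0}c.
\end{equation}
Let $\xi=\lim\xi_j$. By \eqref{total}, $S_N(\xi_j)\to S_N(\xi)$ uniformly in $N$. We may therefore exchange the limits, and $\lim_NS_N(\xi)=\lim_jF(\xi_j)=w$.

We record what finitely many steps of this construction give. Summation by parts shows that $|F(r\xi)-F(r\zeta)|\le\sup_N|S_N(\xi)-S_N(\zeta)|$ for $0\le r<1$. Hence, given $\zeta\in E$, $w\in\C$ and $\varepsilon>0$, there are points $\xi\in E$ arbitrarily close to $\zeta$ with
\begin{equation}\label{move}
|F(\xi)-w|\le\varepsilon,\qquad\sup_{0\le r<1}|F(r\xi)-F(r\zeta)|\le\frac2c\,|F(\zeta)-w|.
\end{equation}

\medskip
\noindent\emph{Proof of (c).}
Suppose that every point of a non-degenerate continuum $X$ is taken finitely often. Then $X$ is the union of the closed sets $X\setminus F(\{1-1/j<|z|<1\})$. By Baire's theorem, one of them has interior in $X$, and hence contains a non-degenerate continuum $Y$. So $F$ omits $Y$ on an annulus $\mathcal A=\{r_*<|z|<1\}$. We consider two cases.

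\smallskip
\noindent(I) Assume $\sum|a_n|^2=\infty$. The component of the complement of $Y$ in the sphere which contains $F(\mathcal A)$ is conformally equivalent to $\D$. A univalent meromorphic function in $\D$ is a quotient of bounded analytic functions, so $F$ is such a quotient in $\mathcal A$. Hence $F$ has finite radial limits almost everywhere. On the other hand, let $F_r(\xi)=F(r\xi)$. Rudin's inequality with $q=4$ and the Paley--Zygmund inequality show that $m\{|F_r|\ge\|F_r\|_2/2\}$ is bounded away from $0$. Since $\|F_r\|_2\to\infty$ as $r\to1$, this is a contradiction.

\smallskip
\noindent(II) Assume $\sum|a_n|^2<\infty$. Take $w\in Y$ and $\rho>0$ such that $Y$ is not contained in the disc $\Delta$ of centre $w$ and radius $3\rho$. Let $\Gamma$ be the polygonal path with vertices $w+\rho z$, where $z$ runs through
$$
-2-i,\quad1-i,\quad1+i,\quad-1+i,\quad-1-2i.
$$
Its first and last sides cross transversally. So any path which is uniformly close enough to $\Gamma$ contains a closed curve in $\Delta$ that winds once around $w$, and must meet $Y$. We will find such a path in $F(\mathcal A)$.

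Let $w_0,\dots,w_n$ divide $\Gamma$ into consecutive pieces of length at most $\varepsilon$. Using \eqref{move}, choose successively $\zeta_0,r_0,\zeta_1,r_1,\dots,\zeta_n,r_n$, with $\zeta_j\in E$ and $r_*<r_0<\dots<r_n<1$, such that $|F(\zeta_j)-w_j|\le\varepsilon$ and
\begin{align*}
|F(r\zeta_j)-w_j|&\le2\varepsilon&&(r_j\le r<1),\\
|F(r\zeta_{j+1})-F(r\zeta_j)|&\le4\varepsilon/c&&(0\le r<1),\\
|F(r\zeta_{j+1})-F(r\zeta_j)|&\le\varepsilon/n&&(0\le r\le r_j).
\end{align*}
The first line can be achieved by Abel's theorem, and the third by taking $\zeta_{j+1}$ close to $\zeta_j$. It follows that $|F(r\zeta_n)-w_j|\le(3+4/c)\varepsilon$ for $r_j\le r\le r_{j+1}$. If $\varepsilon$ is small, the path $F(r\zeta_n)$, $r_0\le r\le r_n$, meets $Y$. This is again a contradiction.
\end{proof}

We now turn to Zygmund sequences.

\begin{proof}[Proof of Theorem~\ref{necessary}]
Let $\Lambda$ fail to be a Sidon set. The same is then true after finitely many elements are removed. Fix $k\ge1$ and put $\varepsilon=3^{-k}/(4k)$. By Pisier's theorem there is a finite set $A\subset\Lambda$, as far to the right as we wish, such that every $\varepsilon$-separated set for $d_A$ has fewer than $2^{\varepsilon|A|}$ points. Then $A$ is not empty, so separated pairs exist, and $|A|>1/\varepsilon>2k$. Let $Y$ be a maximal $\varepsilon$-separated set.

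In $A$ choose at least $|A|/(2k)$ disjoint groups of $k$ consecutive elements. Let $\alpha_\lambda$, $\lambda\in A$, be independent uniformly distributed cube roots of unity. Call a group good for $\zeta\in Y$ if $\re(\alpha_\lambda\zeta^\lambda)\ge1/2$ for all its elements $\lambda$. This has probability at least $3^{-k}$. So the probability that some $\zeta\in Y$ has no good group is at most
$$
2^{\varepsilon|A|}\exp\bigl(-3^{-k}|A|/(2k)\bigr)=(2e^{-2})^{\varepsilon|A|}<1.
$$
Fix the $\alpha_\lambda$ so that every $\zeta\in Y$ has a good group. Each $\xi\in\partial\D$ has $d_A(\xi,\zeta)<\varepsilon<1/4$ for some $\zeta\in Y$. Hence the sum of $\re(\alpha_\lambda\xi^\lambda)$ over some group is at least $k/4$.

Do this for $k=1,2,\dots$, with each set $A=A_k$ to the right of the previous one. Give $\lambda\in A_k$ the coefficient $\alpha_\lambda/\sqrt k$, and give the other elements of $\Lambda$ the coefficient $0$. For every $\xi$ and $k$, two of the numbers $\re S_N(\xi)$, $N\ge0$, differ by at least $\sqrt k/4$.
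\end{proof}

In the proof of Theorem~\ref{example}, the points $z_v$ of Lemma~\ref{tree} will be powers of $\xi$. To make the frequencies distinct and put them in the order of the list, we multiply the $p$-th term by $\xi^{pM}$ for a large $M$. These factors could destroy the cancellation in the list. We therefore use many copies of the list, each adapted to a different value of $\xi^M$.

\begin{proof}[Proof of Theorem~\ref{example}]
For $k\ge1$, let $\ell=\ell_k$ and $(v_p,\alpha_p)$ be as in Lemma~\ref{tree}, and put $n_k=4\ell^3$. The \emph{generators of level $k$} are positive integers
$$
y(k,r,v)\quad(0\le r<4\ell^2,\ v\in\mathcal V_k)\qquad\text{and}\qquad M_k.
$$
List all the generators as $q_1,q_2,\dots$, level by level, with $M_k$ last in its level. Choose their values so that
\begin{equation}\label{growth}
q_{j+1}\ge2^{j+5}n_k^2\,q_j\qquad\text{whenever $q_j$ has level $k$.}
\end{equation}
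For $0\le r<4\ell^2$ and $1\le p\le\ell$, define a frequency and its coefficient by
$$
\lambda(k,r,p)=y(k,r,v_p)+(r\ell+p)M_k,\qquad a(k,r,p)=\frac{\alpha_p\,\zeta_r^{-p}}k,\qquad\text{where }\zeta_r=e^{2\pi ir/(4\ell^2)}.
$$
By \eqref{growth}, these frequencies increase strictly with the lexicographic order of $(k,r,p)$. They form our set $\Lambda$. There are $O(27^k)$ terms of level at most $k$, so $a_n=O(1/\log n)$.

Fix $\xi\in\partial\D$ and $k\ge4$. Put $\zeta=\xi^{M_k}$ and choose $r$ with $|\zeta-\zeta_r|\le\pi/(4\ell^2)$. With $z_v=\zeta^{r\ell}\xi^{y(k,r,v)}$, we have
$$
a(k,r,p)\,\xi^{\lambda(k,r,p)}=\frac1k\,\alpha_pz_{v_p}(\zeta/\zeta_r)^p,\qquad\sum_{p\le\ell}|(\zeta/\zeta_r)^p-1|\le\frac\pi4<1.
$$
By Lemma~\ref{tree}, some sum of consecutive terms of level $k$ has real part at least $(k/2-1)/k\ge1/4$. This holds for all $k\ge4$, so $\sum\re(a_n\xi^{\lambda_n})$ diverges.

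For $1\le i\le6$, let $\Lambda_i$ consist of those $\lambda(k,r,p)$ for which $p$ is the place of the $i$-th occurrence of the word $v_p$. Each generator $y(k,r,v)$ is used in exactly one element of $\Lambda_i$. We claim that for any points $\omega_\lambda\in\partial\D$ there is $\xi\in\partial\D$ with
\begin{equation}\label{interpolation}
\sum_{\lambda\in\Lambda_i}|\xi^\lambda-\omega_\lambda|\le\frac12.
\end{equation}
Assign the target $1$ to each $M_k$, and the target $\omega_\lambda$ to the generator $y$ used in $\lambda\in\Lambda_i$. The set of real $t$ for which $e^{iq_jt}$ is within an angle $\varepsilon_j=2\pi q_j/q_{j+1}$ of its target is a union of closed intervals of length $4\pi/q_{j+1}$, repeated with period $2\pi/q_j$. Each of them contains one of the intervals for $j+1$. So some $\xi=e^{it}$ satisfies all these conditions. Level $k$ has $n_k$ terms, and in each of them $r\ell+p\le n_k$. Thus a generator $q_j$ of level $k$ contributes at most $n_k^2\varepsilon_j\le2\pi\,2^{-j-5}$ to the sum in \eqref{interpolation}, which proves the claim.

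By \eqref{interpolation}, each $\Lambda_i$ satisfies \eqref{sidon} with constant $2$. By Drury's theorem, $\Lambda$ is a Sidon set. Finally, let $\{c_\lambda:\lambda\in\Lambda_i\}$ tend to $0$. Choose signs such that $\sum\pm|c_\lambda|$ converges, and choose $\omega_\lambda$ with $c_\lambda\omega_\lambda=\pm|c_\lambda|$. Then $\sum c_\lambda\xi^\lambda$ converges at the point $\xi$ of \eqref{interpolation}. Hence each $\Lambda_i$ is a Zygmund sequence.
\end{proof}

\section{Concluding remarks}\label{sec4}

The set in Theorem~\ref{example} has an unbounded number of elements in the intervals $[x,2x]$. This cannot be avoided. The sets for which this number is bounded are the finite unions of Hadamard sequences, and for them Theorem~\ref{main} gives Paley's theorem in its original form. We use a theorem of Rohde (\cite{Ro}): a function in the little Bloch space has every complex number as a radial limit, unless it has finite radial limits on a set of positive measure.

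\begin{corollary}
Let $\Lambda$ be a finite union of Hadamard sequences. If $a_n\to0$ and $\sum|a_n|=\infty$, then every $w\in\C$ is the sum of \eqref{series} at some point of $\partial\D$.
\end{corollary}

\begin{proof}
Since $\Lambda$ is a Sidon set, by Theorem~\ref{main} we may assume that $\sum|a_n|^2=\infty$. There are boundedly many frequencies in each interval $[x,2x]$ and $a_n\to0$. Hence $F$ is in the little Bloch space, and
$$
|S_N(\xi)-F(e^{-1/\lambda_N}\xi)|\le\sum_{n\le N}|a_n|\frac{\lambda_n}{\lambda_N}+\sum_{n>N}|a_n|e^{-\lambda_n/\lambda_N}\longrightarrow0.
$$
By Rohde's theorem, it suffices to show that the functions $F_r$ cannot be uniformly bounded on a set $X$ of positive measure. This is known, and we include the short argument.

Take a trigonometric polynomial $p$ with $\|p-\mathbf 1_X\|_2\le\varepsilon$. Let $f$ have spectrum in a tail of $\Lambda$ whose $D$-clusters, $D>\deg p$, have at most $s$ elements. Split $f=\sum f_j$ accordingly. Then $\int|f|^2p\,dm=\sum\int|f_j|^2p\,dm$. Rudin's inequality and \eqref{turan} give
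$$
\int_X|f|^2\,dm\ge\sum_j\int_X|f_j|^2\,dm-C\varepsilon\|f\|_2^2\ge(c-C\varepsilon)\|f\|_2^2,
$$
where $c=c(s,m(X))>0$ and $C=C(\Lambda)$. Take $\varepsilon<c/C$ and apply this to the corresponding tail of $F_r$, whose $L^2$ norm tends to $\infty$ as $r\to1$.
\end{proof}

We end with some questions which the methods of this paper leave open.

\begin{enumerate}
\item Theorems~\ref{main} and \ref{example} leave a gap between square summable coefficients and coefficients of size $1/\log n$. Does Paley's theorem hold on every Sidon set when $a_n=o(1/\log n)$?

\item Does Murai's theorem hold for every Sidon set? That is, can the continuum in Theorem~\ref{main}(c) be replaced by a single point? One can ask the same about the theorem on Peano curves in \cite{KWW}.

\item The set in Theorem~\ref{example} satisfies many relations of length four. Is every infinite quasi-independent set of positive integers a Zygmund sequence? Does Paley's theorem hold for every Zygmund sequence?
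\end{enumerate}

\end{document}
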